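# A short proof of the criterion for derived equivalence of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Orlov–Polishchuk criterion for two abelian varieties to have equivalent derived categories, and of Orlov's exact sequence for the autoequivalence group. The proof works in every characteristic. It uses neither the theory of semihomogeneous bundles nor representations of theta groups.

## Introduction

A smooth projective variety $X$ need not be determined by its bounded derived category of coherent sheaves $D^b(X)$. The first examples are due to Mukai [7], who proved that $D^b(A)\simeq D^b(\hat A)$ for an abelian variety $A$ and its dual $\hat A$. In general, equivalences between the derived categories of abelian varieties are governed by the products $V_A=A\times\hat A$. To a homomorphism $f\colon V_A\to V_B$ one attaches a homomorphism $\tilde f\colon V_B\to V_A$ by the rule
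$$
f=\begin{pmatrix}f_{11}&f_{12}\\ f_{21}&f_{22}\end{pmatrix},\qquad
\tilde f=\begin{pmatrix}\hat f_{22}&-\hat f_{12}\\ -\hat f_{21}&\hat f_{11}\end{pmatrix}.
$$
An isomorphism $f$ is *isometric* if $\tilde f=f^{-1}$. The isometric automorphisms of $V_A$ form a group $U(A\times\hat A)$.

Polishchuk [11] showed that, over an algebraically closed field, the existence of an isometric isomorphism $V_A\to V_B$ implies $D^b(A)\simeq D^b(B)$. Orlov [10] proved the converse over an arbitrary field. Over an algebraically closed field of characteristic $0$ he also obtained the exact sequence
$$
0\to\mathbb Z\oplus(A\times\hat A)(k)\to\operatorname{Auteq}D^b(A)\to U(A\times\hat A)\to1 .
$$
We prove all these statements, with no assumption on the characteristic (Theorems 2.4, 4.5 and 4.6).

The main difficulty is to produce an equivalence from an isometric isomorphism. Orlov relies on Mukai's structure theory of semihomogeneous bundles [6] and on the Bondal–Orlov criterion [1]. He also has to factor $f$ into isometric isomorphisms whose entries $f_{12}$ are isogenies; on this step see [5], [3] and the appendix to the arXiv version of [10]. Polishchuk works with twisted sheaves, descent and finite Heisenberg group schemes [11], [12]. Lane's more recent approach [3] goes through moduli spaces of semihomogeneous sheaves and again rests on [6]. A twisted version of the criterion is proved in [4].

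We replace these tools by two observations. First, a *simple* sheaf on $A\times B$ that intertwines the natural actions of $V_A$ and $V_B$ is automatically the kernel of an equivalence. This follows from a form of Schur's lemma. Second, such a sheaf can be found without knowing anything about its rank or support. We write down some nonzero invariant sheaf, kill the radical of its endomorphism algebra, and take a direct summand. The summand is still invariant because the group $V_A(k)$ is divisible.

The contribution of this paper is this route to the theorems, and several of its ingredients have precedents. The commutation relations of §1 are those of Polishchuk's Heisenberg groupoid [11]. The argument of §2 is a shortened form of Orlov's [10, §2], applied directly to families of graphs as in Rouquier's work [13, Théorème 4.18]. Analogues of Schur's lemma for the action of $V_A$ are due to Polishchuk; see [11, §2] and, for general Lagrangian subvarieties, [12]. The idea of obtaining invariant sheaves as direct images of line bundles, and then passing to simple constituents, goes back to [6] and [11]. No result of these papers is used in our proofs.

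In §1 we list what we do use: Orlov's earlier theorem that equivalences are given by kernels [9], and the basic properties of the Poincaré bundle. In §2 we attach an isometric isomorphism to every equivalence. In §3 we prove Schur's lemma. It yields both the kernel of the map to $U(A\times\hat A)$ and the invertibility of simple intertwining sheaves. These sheaves are constructed in §4.

## §1. Preliminaries

Varieties are smooth, projective and geometrically connected over a field $k$, which is arbitrary until §4. Equivalences of derived categories are exact and $k$-linear. Direct images, inverse images and tensor products are derived unless we say otherwise, and inverse images under projections are often omitted from the notation. We use the projection formula, base change and Grothendieck duality freely. A coherent sheaf $E$ is *simple* if $\operatorname{End}(E)=k$.

An object $E\in D^b(X\times Y)$, called a *kernel*, defines the functor $\Phi_E=p_{2*}(E\otimes p_1^*(\cdot))$. For $F\in D^b(Y\times Z)$ put
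$$
F\circ E=p_{13*}(p_{12}^*E\otimes p_{23}^*F).
$$
This operation is associative, the structure sheaves $\mathcal O_\Delta$ of the diagonals are its units, and $\Phi_{F\circ E}\cong\Phi_F\circ\Phi_E$ (see [2, Chapter 5]).

**Theorem 1.1** [9]. *Any equivalence $D^b(X)\to D^b(Y)$ is isomorphic to $\Phi_E$ for some kernel $E$, and it determines $E$ up to isomorphism.*

Thus isomorphism classes of equivalences are the same as isomorphism classes of kernels invertible under $\circ$. From now on we work only with kernels.

A *family of kernels* over a variety $T$ is an object of $D^b(T\times X\times Y)$, and a single kernel is regarded as a constant family. Families are composed by the same formula, relative to $T$. Composition commutes with pull-back along $T'\to T$ and with tensoring by line bundles from $T$.

Let $g\colon T\times X\to T\times Y$ be a morphism over $T$, and let $M$ be a line bundle on $T\times X$. We write $[g,M]$ for the family obtained by placing $M$ on the graph of $g$. It acts by $g_*(M\otimes\cdot)$, and it determines both $g$ and the class of $M$. The projection formula gives
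$$
[g',M']\circ[g,M]\cong[g'g,\ M\otimes g^*M'].\tag{1.1}
$$

Now let $A$ be an abelian variety of dimension $n$, and let $P$ be the normalized Poincaré bundle on $A\times\hat A$. For $a\in A(T)$ and $\alpha\in\hat A(T)$, let $t_a$ be the translation of $T\times A$ by $a$, let $P_\alpha$ be the pull-back of $P$ to $T\times A$ determined by $\alpha$, and put
$$
\langle a,\alpha\rangle=(a,\alpha)^*P\in\operatorname{Pic}(T).
$$
We identify $A$ with its double dual in such a way that $\langle\alpha,a\rangle=\langle a,\alpha\rangle$. The following facts are classical [8, §§4, 8, 13].

a) The symbol $\langle a,\alpha\rangle$ is biadditive, and $\langle ha,\beta\rangle\cong\langle a,\hat h\beta\rangle$ for every homomorphism $h$.

b) For $L\in\operatorname{Pic}(T)$, the bundle $P_\alpha\otimes L$ determines $\alpha$ and $L$. Every line bundle on $T\times A$ that is trivial on one fibre over $T$ has this form.

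c) The direct image of $P$ on $A$ is $\mathcal O_0[-n]$, where $\mathcal O_0$ is the structure sheaf of the origin.

d) A morphism of abelian varieties that preserves the origin is a homomorphism. The group $A(\bar k)$ is divisible. A line bundle $L$ lies in $\operatorname{Pic}^0(A)$ if and only if $(p_1+p_2)^*L\cong p_1^*L\otimes p_2^*L$.

For points $x=(a,\alpha)$ and $x'=(a',\alpha')$ of $V_A(T)$ put
$$
e_A(x,x')=\langle a,\alpha'\rangle\otimes\langle a',\alpha\rangle^{-1}.
$$
This is the Poincaré pairing of $V_A$, once $V_A$ is identified with its dual by $(a',\alpha')\mapsto(\alpha',-a')$. For a homomorphism $f\colon V_A\to V_B$ and a point $y=(b,\beta)\in V_B(T)$, property a) gives
$$
e_B(fx,y)\cong\langle a,\hat f_{11}\beta-\hat f_{21}b\rangle\otimes\langle\hat f_{22}b-\hat f_{12}\beta,\alpha\rangle^{-1}=e_A(x,\tilde fy).
$$
By b), an isomorphism $f$ is therefore isometric if and only if
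$$
e_B(fx,fx')\cong e_A(x,x')\quad\text{for all }T\text{ and all }x,x'\in V_A(T).\tag{1.2}
$$

**Definition 1.2.** For $x=(a,\alpha)\in V_A(T)$, let $W_x=[t_a,P_\alpha]\in D^b(T\times A\times A)$.

These families are invertible. By b), the object $W_x\otimes L$ determines $x$ and $L\in\operatorname{Pic}(T)$. Since $t_a^*P_{\alpha'}\cong P_{\alpha'}\otimes\langle a,\alpha'\rangle$, formula (1.1) yields
$$
W_{x'}\circ W_x\cong W_{x+x'}\otimes\langle a,\alpha'\rangle,\tag{1.3}
$$
$$
W_{x'}\circ W_x\circ W_{x'}^{-1}\cong W_x\otimes e_A(x,x').\tag{1.4}
$$
For $k$-points the line bundles in these two formulas are trivial. Finally, for $E\in D^b(A\times B)$ and $y=(b,\beta)\in V_B(T)$, the projection formula gives
$$
W_y\circ E\circ W_x^{-1}\cong t_{(a,b)*}\bigl(E\otimes P_{(-\alpha,\beta)}\bigr),\tag{1.5}
$$
where the translation and the Poincaré bundle on the right are those of $A\times B$.

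## §2. The isometric isomorphism attached to an equivalence

**Definition 2.1.** A kernel $E\in D^b(A\times B)$ *intertwines* a homomorphism $f\colon V_A\to V_B$ if there is a line bundle $L$ on $V_A$ such that
$$
E\circ W_x\cong(W_{fx}\circ E)\otimes x^*L\tag{2.1}
$$
for all $T$ and all $x\in V_A(T)$.

It suffices to check (2.1) for the universal point $\xi=\mathrm{id}\in V_A(V_A)$, since the other cases follow by pull-back.

The next lemma is standard (compare [2, Corollaries 5.23 and 6.14]).

**Lemma 2.2.** *Let $G\in D^b(X\times Y)$. Let $U$ be the set of points $z$ of the scheme $X$ for which the restriction $G_z$ to the fibre is the structure sheaf of a $k(z)$-rational point. Then $U$ is open, and its formation commutes with extension of $k$. If $U=X$, then $G\cong[g,M]$ for a morphism $g\colon X\to Y$ and a line bundle $M$ on $X$.*

*Proof.* Let $p$ be the projection to $X$. The support of $G_z$ is the fibre of $\operatorname{Supp}G$ over $z$, and $R\Gamma(G_z)$ is the derived fibre of the perfect complex $p_*G$. So $z\in U$ if and only if the former is finite and the latter is $k(z)$ placed in degree $0$. Both conditions are open and are unaffected by field extension.

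If $U=X$, then $\operatorname{Supp}G$ is finite over $X$ and $M=p_*G$ is a line bundle. Direct image is exact and faithful on sheaves whose support is finite over $X$, so $G$ is a sheaf. If $Z$ is its scheme-theoretic support, then $p_*\mathcal O_Z$ is an $\mathcal O_X$-subalgebra of $\mathcal End(M)=\mathcal O_X$. Hence $Z\to X$ is an isomorphism, and $Z$ is a graph. ∎

**Proposition 2.3.** *An invertible kernel $E\in D^b(A\times B)$ intertwines exactly one homomorphism $f_E\colon V_A\to V_B$. This homomorphism is an isometric isomorphism, and $f_{F\circ E}=f_Ff_E$ for invertible $E$ and $F$.*

*Proof. Step* 1. Consider the family $K=E\circ W_\xi\circ E^{-1}$ as an object on $(V_A\times B)\times B$, and let $U\subset V_A\times B$ be the open set of Lemma 2.2. We claim that $U=V_A\times B$. To check this we may assume that $k$ is algebraically closed.

Since $K_0\cong\mathcal O_\Delta$ and $B$ is proper, $U$ contains $U_0\times B$ for some open neighbourhood $U_0$ of $0$. For any $x\in V_A(k)$ the open sets $U_0$ and $x-U_0$ meet, so $x=x'+x''$ with $x',x''\in U_0(k)$. By (1.3) we have $K_x\cong K_{x'}\circ K_{x''}$. Both factors are line bundles on graphs by Lemma 2.2, and hence so is $K_x$ by (1.1). Thus $U$ contains all closed points, which proves the claim.

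*Step* 2. By Lemma 2.2, over the original field, $K$ is a line bundle $M$ on the graph of a morphism $g\colon V_A\times B\to B$. As $K_0\cong\mathcal O_\Delta$, we have $g(0,s)=s$, and $M$ is trivial on $\{0\}\times B$. By d) and b),
$$
g(x,s)=s+b(x),\qquad M\cong P_\beta\otimes L
$$
for some homomorphisms $b\colon V_A\to B$ and $\beta\colon V_A\to\hat B$ and some line bundle $L$ on $V_A$. Put $f=(b,\beta)$. Then $K\cong W_{f\xi}\otimes L$, and so
$$
E\circ W_x\circ E^{-1}\cong W_{fx}\otimes x^*L\quad\text{for all }x\in V_A(T).\tag{2.2}
$$
This is equivalent to (2.1).

*Step* 3. The right-hand side of (2.2) determines $fx$, so $f=f_E$ is unique. Conjugating twice gives $f_{F\circ E}=f_Ff_E$. In particular, $f_{E^{-1}}$ is inverse to $f_E$. Conjugating (1.4) by $E$, and then applying (1.4) on $B$, we get
$$
W_{fx}\otimes x^*L\otimes e_B(fx,fx')\cong W_{fx}\otimes x^*L\otimes e_A(x,x').
$$
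This implies (1.2). ∎

Combining the proposition with Theorem 1.1, we obtain the first half of the criterion.

**Theorem 2.4.** *Over any field, an equivalence $D^b(A)\simeq D^b(B)$ for abelian varieties $A$ and $B$ gives rise to an isometric isomorphism $A\times\hat A\to B\times\hat B$.*

## §3. Schur's lemma and its consequences

**Lemma 3.1.** *Suppose that $K\in D^b(A\times A)$ satisfies $W_x\circ K\circ W_x^{-1}\cong K$ for all $T$ and all $x\in V_A(T)$. Then every cohomology sheaf of $K$ is a direct sum of copies of $\mathcal O_\Delta$.*

*Proof.* Let $H$ be a cohomology sheaf of $K$. The operations on the right of (1.5) are exact, so on $T\times A\times A$ we have
$$
t_{(a,a)*}\bigl(H\otimes P_{(-\alpha,\alpha)}\bigr)\cong H\quad\text{for all }(a,\alpha)\in V_A(T).\tag{3.1}
$$

First take $T=\hat A$ and $(a,\alpha)=(0,\mathrm{id})$. Let $q$ be the projection to $A\times A$. The bundle $P_{(-\alpha,\alpha)}$ is obtained from $P$ by base change along the flat map $A\times A\to A$, $(s,s')\mapsto s'-s$. By c), its direct image under $q$ is $\mathcal O_\Delta[-n]$. Applying $R^nq_*$ to (3.1), we find that
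$$
H/I_\Delta H\cong H\otimes_kH^n(\hat A,\mathcal O)\cong H,
$$
where $I_\Delta$ is the ideal of the diagonal. Hence $I_\Delta$ annihilates $H$, and $H=\Delta_*N$ for a coherent sheaf $N$ on $A$.

Now take $T=A$ and $(a,\alpha)=(\mathrm{id},0)$. Then (3.1) says that the pull-backs of $N$ under $(a,s)\mapsto s-a$ and $(a,s)\mapsto s$ are isomorphic. Ordinary restriction to $s=0$ shows that $(-1)^*N$ is free. So $N$ is free. ∎

**Proposition 3.2.** *An invertible kernel $E\in D^b(A\times A)$ satisfies $f_E=\mathrm{id}$ if and only if $E\cong W_z[i]$ for some $z\in V_A(k)$ and $i\in\mathbb Z$.*

*Proof.* The kernels $W_z[i]$ intertwine the identity by (1.4). Conversely, let $f_E=\mathrm{id}$, and let $L$ be as in (2.2). Conjugating (1.3) by $E$ gives $(x+x')^*L\cong x^*L\otimes x'^*L$. By d) we have $L\in\operatorname{Pic}^0(V_A)$, that is, $L\cong e_A(\xi,z)$ for some $z\in V_A(k)$. By (1.4), the invertible kernel $K=W_z^{-1}\circ E$ satisfies the hypothesis of Lemma 3.1.

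Let $r\le r'$ be the lowest and the highest degree in which $K$ has cohomology. By the lemma there is a nonzero map $H^{r'}(K)\to H^r(K)$. The composite
$$
K\to H^{r'}(K)[-r']\to H^r(K)[-r']\to K[r-r']
$$
is nonzero on cohomology in degree $r'$. Since $K$ is invertible, $\operatorname{Hom}(K,K[j])\cong\operatorname{Hom}(\mathcal O_\Delta,\mathcal O_\Delta[j])$, and this group is $0$ for $j<0$ and $k$ for $j=0$. Therefore $r=r'$ and $K\cong\mathcal O_\Delta[-r]$. ∎

**Proposition 3.3.** *If a simple coherent sheaf $E$ on $A\times B$ intertwines an isomorphism $f\colon V_A\to V_B$, then $E$ is an invertible kernel.*

*Proof.* The varieties $A$ and $B$ have the same dimension $n$. Let $E^\vee$ be the derived dual of $E$, and let $E^\dagger$ be the object $E^\vee[n]$ regarded as a kernel on $B\times A$. By (2.1),
$$
W_{fx}\circ E\circ W_x^{-1}\cong E\otimes x^*L^{-1}.
$$
Writing the left-hand side in the form (1.5) and dualizing, we obtain
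$$
W_x\circ E^\dagger\circ W_{fx}^{-1}\cong E^\dagger\otimes x^*L.
$$
When these two relations are composed, in either order, the line bundles cancel. As $f$ is an isomorphism, Lemma 3.1 applies both to $K=E^\dagger\circ E$ and to $K'=E\circ E^\dagger$.

Consider the functor $E\circ(\cdot)\colon D^b(A\times A)\to D^b(A\times B)$. In terms of the projections of $A\times A\times B$, it is $p_{13*}(p_{12}^*(\cdot)\otimes p_{23}^*E)$. The fibres of $p_{12}$ and $p_{13}$ are abelian varieties of dimension $n$. By Grothendieck duality, $p_{13}^*[n]$ is right adjoint to $p_{13*}$, and $p_{12*}[n]$ is left adjoint to $p_{12}^*$. So the left and right adjoints of $E\circ(\cdot)$ are both equal to
$$
p_{12*}\bigl(p_{13}^*(\cdot)\otimes p_{23}^*E^\vee\bigr)[n]=E^\dagger\circ(\cdot).
$$
Consequently
$$
\operatorname{Hom}(\mathcal O_\Delta,K[j])\cong\operatorname{Hom}(E,E[j])\cong\operatorname{Hom}(K,\mathcal O_\Delta[j]).\tag{3.2}
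$$
Because $E$ is a simple sheaf, the middle group is $0$ for $j<0$ and $k$ for $j=0$. In particular, $K\ne0$.

Let $r\le r'$ be the lowest and the highest degree in which $K$ has cohomology. For $j=r$ the left group in (3.2) is $\operatorname{Hom}(\mathcal O_\Delta,H^r(K))$. For $j=-r'$ the right group is $\operatorname{Hom}(H^{r'}(K),\mathcal O_\Delta)$. Both are nonzero by Lemma 3.1, so $r\ge0$ and $r'\le0$. Thus $K\cong\mathcal O_\Delta^{\oplus m}$, and the case $j=0$ gives $m=1$.

The same argument for the functor $(\cdot)\circ E\colon D^b(B\times B)\to D^b(A\times B)$, whose two adjoints are $(\cdot)\circ E^\dagger$, gives $K'\cong\mathcal O_\Delta$. ∎

## §4. Simple invariant sheaves

In this section $k$ is algebraically closed, of any characteristic. Fix an isometric isomorphism $f\colon V_A\to V_B$, and put $V=V_A$ and $X=A\times B$. Define homomorphisms $u\colon V\to X$ and $v\colon V\to\hat X$ by
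$$
u(x)=(a,b),\qquad v(x)=(-\alpha,\beta),\qquad\text{where }x=(a,\alpha),\ fx=(b,\beta).
$$
We have $\langle ux,vx'\rangle\otimes\langle ux',vx\rangle^{-1}\cong e_B(fx,fx')\otimes e_A(x,x')^{-1}$. So (1.2) takes the form
$$
\langle ux,vx'\rangle\cong\langle ux',vx\rangle\quad\text{for all }x,x'\in V(T).\tag{4.1}
$$

For $x\in V(k)$ consider the autoequivalence of the abelian category $\operatorname{coh}(X)$ given by
$$
\rho_x(F)=t_{u(x)*}(F\otimes P_{v(x)})\cong W_{fx}\circ F\circ W_x^{-1}.
$$
By (1.3), these functors define an action of $V(k)$ on the set of isomorphism classes of sheaves.

**Definition 4.1.** A coherent sheaf $F$ on $X$ is *invariant* if $\rho_x(F)\cong F$ for every $x\in V(k)$.

We do not require these isomorphisms to be compatible with one another or to vary algebraically with $x$.

**Lemma 4.2.** *There exists a nonzero invariant sheaf.*

*Proof.* Put $\pi=2u\colon V\to X$, and consider the line bundle $N=\langle\pi\xi,v\xi\rangle$ on $V$. For $x\in V(k)$, biadditivity and (4.1) give
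$$
t_x^*N\cong N\otimes\langle\pi\xi,vx\rangle\otimes\langle\pi x,v\xi\rangle\cong N\otimes\langle\pi\xi,vx\rangle^{\otimes2}\cong N\otimes\pi^*P_{v(2x)}.
$$
Thus $N\cong t_{x*}(N\otimes\pi^*P_{v(2x)})$. Since $\pi t_x=t_{u(2x)}\pi$, the projection formula yields
$$
R^i\pi_*N\cong\rho_{2x}(R^i\pi_*N).
$$
Every point of $V(k)$ has the form $2x$, so all the sheaves $R^i\pi_*N$ are invariant.

Suppose that they all vanish. The homomorphism $\pi$ is flat over its image, so by base change $N$ has no cohomology on the scheme $\operatorname{Ker}\pi$. But the restriction of $N$ to $\operatorname{Ker}\pi$ is pulled back from the Poincaré bundle on $\{0\}\times\hat X$. It is therefore trivial and has a nonzero section, a contradiction. ∎

**Lemma 4.3.** *There exists a simple invariant sheaf.*

*Proof.* Take a nonzero invariant sheaf. Since it is noetherian, we can choose among its nonzero invariant quotients one with maximal kernel. Call this quotient $F$. Let $J$ be the radical of the finite-dimensional algebra $\operatorname{End}(F)$, and put $JF=\sum_{\varphi\in J}\operatorname{Im}\varphi$. As $J$ is nilpotent, $JF\ne F$.

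The functor $\rho_x$, together with any isomorphism $\rho_x(F)\cong F$, induces an automorphism of the ring $\operatorname{End}(F)$, and this automorphism preserves $J$. Hence the isomorphism carries $\rho_x(JF)$ onto $JF$, and $F/JF$ is invariant. By the choice of $F$ we get $JF=0$, that is, $J=0$.

By Wedderburn's theorem, $\operatorname{End}(F)$ is a product of matrix algebras over $k$. Accordingly $F\cong\bigoplus_{i=1}^lE_i^{\oplus m_i}$ with pairwise non-isomorphic simple sheaves $E_i$, and every simple direct summand of $F$ is isomorphic to one of them. The group $V(k)$ therefore permutes the classes of $E_1,\dots,E_l$. A divisible group has no nontrivial finite quotient, so each $E_i$ is invariant. ∎

It remains to pass from $k$-points to families. This is the usual seesaw argument, with a simple sheaf in place of a line bundle.

**Lemma 4.4.** *A simple invariant sheaf $E$ intertwines $f$.*

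*Proof.* Let $F$ be the pull-back of $E$ to $V\times X$, and let $G=W_{f\xi}\circ E\circ W_\xi^{-1}$. By (1.5), both are sheaves flat over $V$, and their fibres at $x\in V(k)$ are $E$ and $\rho_x(E)$. Let $p$ be the projection to $V$. The complex $C=p_*R\mathcal Hom(G,F)$ is perfect, and its derived fibre at $x$ is $R\operatorname{Hom}(\rho_x(E),E)$. Since $\rho_x(E)\cong E$ is simple, the cohomology of this fibre in degree $0$ is one-dimensional.

Represent $C$ locally by a finite complex of free modules. The ranks of the two differentials adjacent to degree $0$ are lower semicontinuous and have constant sum, so they are locally constant. As $V$ is reduced, it follows that $L=H^0(C)=R^0p_*\mathcal Hom(G,F)$ is a line bundle whose fibre at $x$ is $\operatorname{Hom}(\rho_x(E),E)$.

The evaluation map $G\otimes L\to F$ is thus nonzero on every closed fibre, and hence is an isomorphism on every closed fibre. By Nakayama's lemma and the flatness of $F$, it is an isomorphism. This is (2.1) for $x=\xi$. ∎

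We can now assemble the results.

**Theorem 4.5.** *Let $A$ and $B$ be abelian varieties over an algebraically closed field. Every isometric isomorphism $A\times\hat A\to B\times\hat B$ equals $f_E$ for some coherent sheaf $E$ on $A\times B$ such that $\Phi_E$ is an equivalence. In particular, $D^b(A)\simeq D^b(B)$ if and only if such an isomorphism exists.*

*Proof.* Given $f$, Lemmas 4.3 and 4.4 provide a simple sheaf $E$ that intertwines $f$. It is invertible by Proposition 3.3, and $f_E=f$ by the uniqueness in Proposition 2.3. The remaining implication is Theorem 2.4. ∎

**Theorem 4.6.** *For an abelian variety $A$ over an algebraically closed field $k$, there is an exact sequence of groups*
$$
0\to\mathbb Z\oplus(A\times\hat A)(k)\to\operatorname{Auteq}D^b(A)\to U(A\times\hat A)\to1,
$$
*in which $(i,a,\alpha)$ is sent to $t_{a*}(\,\cdot\otimes P_\alpha)[i]$ and $\Phi_E$ is sent to $f_E$.*

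*Proof.* By Theorem 1.1, the middle term is the group of classes of invertible kernels. The map $(i,z)\mapsto W_z[i]$ is a homomorphism by (1.3), and it is injective because $W_z[i]$ determines $i$ and $z$. The map $E\mapsto f_E$ is a homomorphism to $U(A\times\hat A)$ by Proposition 2.3. Its kernel is given by Proposition 3.2, and it is surjective by Theorem 4.5. ∎

Only the surjectivity uses the assumption that $k$ is algebraically closed. We also recover [10, Proposition 3.2], which in that paper is a step towards the exact sequence.

**Corollary 4.7.** *Over any field, the kernel $E$ of an equivalence $D^b(A)\to D^b(B)$ is a shift of a sheaf.*

*Proof.* Invertibility is preserved by field extension, and the conclusion can be checked over $\bar k$. There Theorem 4.5 gives a sheaf $E'$ that is an invertible kernel with $f_{E'}=f_E$. By Proposition 3.2 we have $E\cong E'\circ W_z[i]$, and this is a shift of a sheaf by (1.5). ∎
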